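\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dsup}{d_{\mathrm{sup}}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tY}{\widetilde{Y}}

\begin{document}

\title[Homeomorphism groups of one-dimensional compacta]{The homeomorphism groups of Knaster continua and other one-dimensional compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact metric space of dimension at most one, and let $U(X)$ be the closure of the group of homeomorphisms isotopic to the identity. We prove that $U(X)$ is extremely amenable if and only if each of its minimal sets in $X$ is a point. This holds for every tree-like continuum. As a consequence, the homeomorphism group of every Knaster continuum is the semidirect product of an extremely amenable Polish group and an explicit countable abelian group. Iyer proved this for the universal Knaster continuum.

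We also treat the one-dimensional continua for which $U(X)$ is not extremely amenable. The universal minimal flow of $U(X)$ is $X$ when $X$ is a circle or a solenoid. Otherwise it is non-metrizable, and if there are exactly $n$ nondegenerate minimal sets, it is homeomorphic to the universal minimal flow of $\R^n$.
\end{abstract}

\maketitle

\section{Introduction}

Knaster continua are the inverse limits of arcs with open bonding maps. Iyer \cite{iyer} proved that the homeomorphism group of the universal Knaster continuum has the form $U\rtimes F$, where $F$ is a discrete free abelian group of countably infinite rank and $U$ is \emph{extremely amenable}, meaning that $U$ fixes a point in every compact Hausdorff space on which it acts continuously. Her group $U$ is the identity component. In this paper we determine all one-dimensional compacta for which the corresponding group is extremely amenable.

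For a compact metric space $X$, let $\Homeo_0(X)$ be the group of homeomorphisms isotopic to the identity, and let $U(X)$ be its closure in $\Homeo(X)$. This is a Polish normal subgroup. A \emph{minimal set} is a minimal nonempty closed $U(X)$-invariant subset of $X$. Our main result says that the only obstruction to extreme amenability is the one visible in $X$ itself.

\begin{thm}\label{thmA}
Let $X$ be a compact metric space with $\dim X\leq 1$. The following are equivalent:
\begin{enumerate}
\item $U(X)$ is extremely amenable;
\item $U(X)$ is amenable;
\item every minimal set is a single point.
\end{enumerate}
These conditions hold whenever $\check H^1(X;\Z)=0$. In particular, they hold for every chainable continuum and every tree-like continuum.
\end{thm}

This gives the structure theorem of \cite{iyer} with no universality hypothesis. Every Knaster continuum other than the arc is an inverse limit of standard tent maps of degrees $d_n\geq 2$ (see Section \ref{secback}).

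\begin{thm}\label{thmB}
Let $K$ be the Knaster continuum with degrees $d_1,d_2,\ldots\geq 2$, and let $S$ be the set of primes dividing infinitely many $d_n$. Let $F$ be the free abelian group on $S$. Let $E$ be trivial if $2\in S$, and of order two otherwise. Then $U(K)$ is open and extremely amenable, and
\[\Homeo(K)\simeq U(K)\rtimes (F\times E)\]
as topological groups, where $F\times E$ is discrete.
\end{thm}

Iyer's theorem is the case in which $S$ contains every prime. Both theorems are proved in Section \ref{secmain}.

Some terminology is needed for the next result. A \emph{$G$-flow} is a continuous action of a topological group $G$ on a nonempty compact Hausdorff space, and it is \emph{minimal} if all orbits are dense. The \emph{universal minimal flow} $\M(G)$ is the unique minimal flow that maps equivariantly onto all the others. So $G$ is extremely amenable exactly when $\M(G)$ is a point. The group $G$ is \emph{amenable} if every $G$-flow has an invariant probability measure. When extreme amenability fails, one asks whether $\M(G)$ is at least metrizable. We answer this for $U(X)$ for every one-dimensional continuum. Call a family of sets \emph{null} if for each $\epsilon>0$ only finitely many members have diameter greater than $\epsilon$.

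\begin{thm}\label{thmC}
Let $X$ be a one-dimensional continuum.
\begin{enumerate}
\item If $X$ is a circle or a solenoid, then $\M(U(X))$ is $X$ with the natural action.
\item Otherwise, $\M(U(X))$ is either a point or non-metrizable.
\item If $X$ is neither a circle nor a solenoid, and its nondegenerate minimal sets form a null family of cardinality $\kappa\leq\omega$, then $\M(U(X))$ is homeomorphic to $\M(\R^\kappa)$.
\end{enumerate}
\end{thm}

For example, if $X$ is the suspension of a minimal Cantor system and is not a solenoid, then $\M(U(X))$ is homeomorphic to $\M(\R)$. When the family in (3) is not null, we prove non-metrizability but do not identify the flow.

The arc and the circle are due to Pestov \cite{pestov}, and his theorem on $\Homeo_+[0,1]$ is our only source of extreme amenability. The isotopy classes of homeomorphisms of Knaster continua were described by Kwapisz \cite{kwapisz}, so what is new in Theorem \ref{thmB} is the extreme amenability of $U(K)$. The proof in \cite{iyer} uses projective Fra\"iss\'e limits and the Kechris--Pestov--Todorcevic correspondence \cite{kpt}. Fra\"iss\'e classes for Knaster continua were also studied by Wickman \cite{wickman}, and a general Ramsey criterion for extreme amenability of groups of homeomorphisms is given in \cite{iyerumf}. Non-metrizability for pseudo-solenoids is proved in \cite{iyerumf} and \cite{bk}. Those spaces, like the pseudo-arc, contain no arcs, so $U(X)$ is trivial for them.

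Our method is geometric. We show that a point moved by an isotopy has a neighborhood which is the product of a zero-dimensional set and a line. Under condition (3) of Theorem \ref{thmA}, any compact set of such points lies in a \emph{single} product neighborhood. This lets us approximate $U(X)$ by finite powers of $\Homeo_+[0,1]$. For the universal Knaster continuum, an approximation by copies of $\Homeo_+[0,1]$ coming from the inverse sequence appears in \cite{iyerdirect}, building on \cite{efs}.

The paper is organized as follows. Section \ref{secback} collects background. Section \ref{secmoved} gives the local product structure and Section \ref{secdense} the approximation. Section \ref{secdegree} discusses orientations and degree. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{secmain}, and Theorem \ref{thmC} in Section \ref{secumf}. Section \ref{secdim} shows that Theorem \ref{thmA} fails in dimension two.

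\section{Background on continua and flows}\label{secback}

Until Section \ref{secdim}, $(X,d)$ is a compact metric space with $\dim X\leq 1$. We give $\Homeo(X)$ the right-invariant metric $\dsup(g,g')=\sup_x d(gx,g'x)$. An \emph{isotopy} is a path $h=(h_t)_{t\in[0,1]}$ in $\Homeo(X)$ with $h_0=\id$. Its \emph{end} is $h_1$, and the \emph{track} of $x$ is $\{h_tx : t\in[0,1]\}$. The isotopy is \emph{$\epsilon$-small} if $\dsup(h_t,\id)<\epsilon$ for all $t$. By subdividing $[0,1]$, every element of $\Homeo_0(X)$ is a product of ends of $\epsilon$-small isotopies.

We use four classical facts.
\begin{itemize}
\item[(T1)] Every continuous map from a closed subset of $X$ to $\R/\Z$ extends over $X$ \cite[Theorem VI 4]{hw}.
\item[(T2)] A nondegenerate Peano continuum containing no simple triod is an arc or a simple closed curve \cite[8.40]{nadler}.
\item[(T3)] If $C$ is compact metric and $\dim(C\times[0,1])\leq 1$, then $C$ is zero-dimensional \cite{hurewicz}.
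\item[(T4)] A compact metric space with a closed partial order $\preceq$ admits a continuous, strictly increasing real function.
\end{itemize}
For (T4), Nachbin's theorem \cite[Chapter I]{nachbin} gives, whenever $z\not\preceq y$, a continuous nondecreasing map to $[0,1]$ that is larger at $z$ than at $y$. By the Lindel\"of property countably many such maps serve for all pairs, and one takes a weighted sum.

Write $\|x\|$ for the distance from $x\in\R/\Z$ to $0$. The \emph{standard tent map} $T_m:[0,1]\to[0,1]$ of degree $m$ is defined by $T_m(2\|x\|)=2\|mx\|$. By \cite[Lemma 4]{debski}, every Knaster continuum other than the arc is homeomorphic to $\varprojlim([0,1],T_{d_n})$ for some integers $d_n\geq2$.

The group $\Homeo_+[0,1]$ is extremely amenable \cite{pestov}, and hence so are its finite powers. Every flow of a dense subgroup extends uniquely to the whole group, so we may work with $\Homeo_0(X)$ in place of $U(X)$; see \cite{pestovbook} for such generalities. A locally compact, non-compact group has non-metrizable universal minimal flow \cite[Appendix 2]{kpt}.

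\begin{lem}\label{lemapprox}
Let $G\leq\Homeo(X)$. Suppose that for every finite $A\subseteq G$ and every $\epsilon>0$, some extremely amenable subgroup of $G$ comes within $\epsilon$ of each element of $A$. Then $G$ is extremely amenable.
\end{lem}

\begin{proof}
In a given $G$-flow, let $p_{A,\epsilon}$ be fixed by such a subgroup, and let $p$ be a cluster point of this net. Each $g\in G$ is the limit of a net of elements $k_{A,\epsilon}$ fixing $p_{A,\epsilon}$. So $gp=p$.
\end{proof}

\section{The points moved by isotopies}\label{secmoved}

Let $\Lambda\subseteq X$ be the set of points moved by some element of $\Homeo_0(X)$. It is open and invariant under $\Homeo(X)$.

\subsection{Leaves}

\begin{lem}\label{lemtriod}
The set $\Lambda$ contains no simple triod.
\end{lem}

\begin{proof}
First we show that if an injective path $\alpha$ in $X$ is homotopic rel endpoints to a path $\beta$, then the image of $\beta$ contains that of $\alpha$. If not, some open subarc of $\alpha$ misses $\beta$. Map the union of the two images to $\R/\Z$ by winding this subarc once around and sending everything else to $0$. By (T1) this map extends over $X$. The extension sends $\alpha$ to an essential loop and $\beta$ to a constant loop, a contradiction.

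Now let $T\subseteq X$ be a simple triod with center $x$, and let $h$ be an isotopy. Let $A$ be the arc in $T$ joining two of its ends $e,e'$. It is homotopic rel endpoints to the path that follows $e$ up to time $t$, then runs along $h_tA$, and then follows $e'$ backwards. For small $t$ the first and last parts miss $x$, so $x\in h_tA$. The three arcs $h_tA$ have only the point $h_tx$ in common. Hence $h_tx=x$ for small $t$. The same argument for the triod $h_{t_0}T$ and the path $h_th_{t_0}^{-1}$ shows that $t\mapsto h_tx$ is constant near every $t_0$. So $x\notin\Lambda$.
\end{proof}

By (T2), every Peano continuum in $\Lambda$ is a point, an arc or a simple closed curve. So if an arc $A\subseteq\Lambda$ meets a Peano continuum $P\subseteq\Lambda$, then $A$ minus its endpoints is open in $A\cup P$. Moreover, every point of $\Lambda$ is an interior point of an arc in $\Lambda$, because its $\Homeo_0(X)$-orbit contains an arc.

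It follows that the arcs of $\Lambda$, with endpoints removed, form a basis for a finer topology on $\Lambda$. In this topology $\Lambda$ is a one-manifold without boundary, and it has the same paths as before. Its components are the \emph{leaves}. Each leaf is a line or a circle, since a long ray has no continuous injection into a metric space. A subset of $\Lambda$ is \emph{saturated} if it is a union of leaves. Topological terms will refer to the original topology, except when we work inside one leaf.

\begin{lem}\label{lemfamily}
Let $x\in\Lambda$. There are a compact neighborhood $W_0\subseteq\Lambda$ of $x$ and a path $(h_t)_{t\in[0,1]}$ in $\Homeo_0(X)$ passing through the identity, such that the sets $P_y=\{h_ty: t\in[0,1]\}$ satisfy the following for $y,z\in W_0$:
\begin{enumerate}
\item $P_y$ is an arc, and $x$ is an interior point of $P_x$;
\item if $P_y$ meets $P_z$, then $P_y\cup P_z$ is an arc.
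\end{enumerate}
\end{lem}

\begin{proof}
Some $g\in\Homeo_0(X)$ moves every point of a compact neighborhood $W_0$ of $x$ by more than some $\delta>0$. So the leaves meeting $W_0$ have diameter greater than $\delta$. A simple closed curve in $\Lambda$ is a whole leaf. Hence a nondegenerate Peano continuum in $\Lambda$ that meets $W_0$ and has diameter at most $\delta$ is an arc.

Some $\delta/10$-small isotopy $k$ moves $x$. Let $k_{t_0}x$ be an interior point of the track of $x$, and put $h_t=k_{t_0}^{-1}k_t$. Then $\diam P_y\leq 2\delta/5$ for all $y$. Shrink $W_0$ so that $P_y$ is nondegenerate for $y\in W_0$.
\end{proof}

\begin{lem}\label{lemescape}
If $x$ is an endpoint of an arc $A\subseteq\Lambda$ and $\epsilon>0$, then some $\epsilon$-small isotopy $k$ has $k_1x\notin A$.
\end{lem}

\begin{proof}
With the notation of Lemma \ref{lemfamily}, there are points $h_{t_j}x\notin A$ converging to $x$. We may assume $t_j\to t$, so that $h_tx=x$. For large $j$, let $k$ be the path $h_sh_t^{-1}$, with $s$ running from $t$ to $t_j$.
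\end{proof}

Keep the notation of Lemma \ref{lemfamily}. For $u,v\in P_y$, let $[u,v]$ be the subarc of $P_y$ between them, which may be a point. The next lemma says that these arcs cannot develop folds in the limit.

\begin{lem}\label{lemregular}
Suppose $y_n\to y$ in $W_0$, and $u_n,v_n\in P_{y_n}$ converge to $u,v$. Then $u,v\in P_y$, and $[u_n,v_n]\to[u,v]$ in the Hausdorff metric.
\end{lem}

\begin{proof}
Clearly $P_{y_n}\to P_y$. Passing to a subsequence, assume that $[u_n,v_n]$ converges to $A$. This is a subcontinuum of $P_y$ containing $u$ and $v$. If $A\neq[u,v]$, then $A$ is an arc with an endpoint $w\notin\{u,v\}$. Choose $w_n\in[u_n,v_n]$ converging to $w$.

By Lemma \ref{lemescape}, there is an $\epsilon$-small isotopy $k$ with $k_1w\notin A$, where $2\epsilon<\min(d(w,u),d(w,v))$. For large $n$, the track of $w_n$ under $k$ avoids $u_n$ and $v_n$, so it stays in $[u_n,v_n]$. In the limit $k_1w\in A$, a contradiction.
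\end{proof}

\subsection{Boxes}

A \emph{box} is an open subset of $X$ identified homeomorphically with $C\times\R$, where $C$ is compact and zero-dimensional. The sets $\{c\}\times\R$ are its \emph{plaques}, and the sets $C\times[a,b]$ are its \emph{rectangles}. A connected subset of a box lies in one plaque. If $C'\subseteq C$ is clopen and $J$ is an open interval, then $C'\times J$ is a box. A finite disjoint union of boxes is also a box.

For a rectangle $R=C\times[a,b]$, the \emph{box group} $G_R$ consists of the homeomorphisms of $X$ that are the identity off $R$ and map each segment $\{c\}\times[a,b]$ increasingly onto itself. Linear interpolation shows that $G_R$ is path connected.

The next proposition says that $\Lambda$ is a matchbox manifold in the sense of \cite{aho}. The construction of a cross-section from Lemma \ref{lemregular} follows an idea from Whitney's theory of regular families of curves \cite{whitney}.

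\begin{prop}\label{propbox}
The set $\Lambda$ is the union of all boxes.
\end{prop}

\begin{proof}
Box groups show that every box lies in $\Lambda$. Conversely, let $x\in\Lambda$, and take $W_0$ and $(h_t)$ from Lemma \ref{lemfamily}. Choose $a,b$ among the $h_t$ so that $x$ is strictly between $ax$ and $bx$ in $P_x$. By Lemma \ref{lemregular}, a small enough compact neighborhood $W\subseteq W_0$ of $x$ has the following properties for all $y,z\in W$ and $u,v\in P_y\cap W$:
\begin{itemize}
\item[(i)] $az,bz\notin[u,v]$;
\item[(ii)] $az\notin[u,by]$ and $bz\notin[ay,u]$.
\end{itemize}
Indeed, as $W$ shrinks to $x$, these three arcs converge to $\{x\}$, $[x,bx]$ and $[ax,x]$. By (ii) with $z=y$, the set $P_y\cap W$ lies strictly between $ay$ and $by$. Order $P_y$ so that $ay<by$.

Let $y,z\in W$ with $z\in P_y$, and work in the arc $P_y\cup P_z$. If $u\in P_y\cap W$, then $[z,u]$ avoids $az$ and $bz$, so $u\in P_z$. In particular $y\in P_z$, and by symmetry $P_y\cap W=P_z\cap W$. The orders of $P_y$ and $P_z$ agree. Otherwise $ay$ and $bz$ would lie on the same side of $z$, so that $ay\in[z,bz]$ or $bz\in[ay,z]$, contrary to (ii). Consequently
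\[y\preceq z\iff z\in[y,by]\]
defines a partial order on $W$, in which the points comparable with $y$ are those of $P_y\cap W$. It is closed by Lemma \ref{lemregular}. By (T4), there is a continuous strictly increasing $\xi:W\to\R$ with $\xi(x)=0$.

Choose $a',b'$ among the $h_t$ so that $a'x<x<b'x$ and $[a'x,b'x]$ lies in the interior of $W$. By Lemma \ref{lemregular}, there are $\eta>0$ and a compact neighborhood $W'\subseteq W$ of $x$ such that for $y\in W'$,
\[[a'y,b'y]\subseteq W,\qquad \xi(a'y)<-\eta,\qquad \xi(b'y)>\eta.\]
So for $y\in W'$ and $|s|\leq\eta$ there is exactly one point $\Psi(y,s)\in P_y\cap W$ at which $\xi$ equals $s$. The map $\Psi$ has closed graph, so it is continuous.

Let $C=W'\cap\xi^{-1}(0)$. Distinct points of $C$ are incomparable, so $\Psi$ embeds $C\times[-\eta,\eta]$ in $X$. By (T3), $C$ is zero-dimensional. If $z$ is close to $x$, then $y=\Psi(z,0)$ is close to $x$, so $y\in C$ and $z=\Psi(y,\xi(z))$. Thus the image of $C\times[-\eta,\eta]$ is a neighborhood of $x$. For a small clopen neighborhood $C'$ of $x$ in $C$ and a small $\eta'$, the set $\Psi(C'\times(-\eta',\eta'))$ is therefore a box containing $x$.
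\end{proof}

Using box groups, we see that the orbits of $\Homeo_0(X)$ are open in the leaves, and so are the leaves themselves. Hence \emph{the nondegenerate minimal sets are exactly the minimal nonempty compact saturated subsets of $\Lambda$}.

\section{Density of the box groups}\label{secdense}

\begin{lem}\label{lemboxgroup}
Every box group is extremely amenable.
\end{lem}

\begin{proof}
For $R=C\times[a,b]$, the group $G_R$ is the group of continuous maps $C\to\Homeo_+[a,b]$, with uniform convergence. The maps that are constant on the pieces of a given clopen partition form a finite power of $\Homeo_+[a,b]$. These subgroups are directed and have dense union, so Lemma \ref{lemapprox} applies.
\end{proof}

\begin{lem}\label{lemarc}
Every arc in $\Lambda$ is contained in a box.
\end{lem}

\begin{proof}
Write the arc as $\alpha[0,1]$, where $\alpha:[-1,2]\to\Lambda$ is an injective path. Let $t_0\in(0,2)$. By shrinking a box around $\alpha(t_0)$, we get a box $B$ that meets $\alpha[-1,2]$ exactly in one plaque $\alpha(J)$, where $J\subseteq(0,2)$ is an open interval around $t_0$. For $t,t'\in J$, a homeomorphism supported in $B$ carries $\alpha[0,t]$ onto $\alpha[0,t']$. Homeomorphisms carry boxes to boxes. So whether $\alpha[0,t]$ lies in a box is a locally constant property of $t\in(0,2)$. It holds for small $t$, and hence for $t=1$.
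\end{proof}

\begin{lem}\label{lemengulf}
Let $\Omega\subseteq\Lambda$ be an open set containing no nonempty compact saturated set. Then every compact $L\subseteq\Omega$ lies in a box contained in $\Omega$.
\end{lem}

\begin{proof}
Let $x\in L$. If the leaf of $x$ is a circle, it is not contained in $L$. If it is a line, then neither half-line from $x$ stays in $L$. Otherwise the set of limit points of that half-line at infinity would be a nonempty compact subset of $L$. It would also be saturated, since in a box around a limit point the half-line runs through a sequence of plaques converging to the plaque of that point.

In either case, $x$ lies on an arc in $\Lambda$ with both endpoints outside $L$. By Lemma \ref{lemarc}, this arc has the form $\{c\}\times[s,s']$ in some box $C\times\R$. For a small clopen neighborhood $C'$ of $c$, the set $C'\times\{s,s'\}$ misses $L$. So $L\cap(C'\times(s,s'))$ is a clopen neighborhood of $x$ in $L$ that lies in a box.

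By compactness, $L$ is a disjoint union of compact sets $L_1,\ldots,L_m$, each lying in a box $B_i=C_i\times\R$. Choose pairwise disjoint open sets $O_i$ with $L_i\subseteq O_i\subseteq B_i\cap\Omega$. Cover $L_i$ by finitely many sets $C'\times J\subseteq O_i$, with $C'\subseteq C_i$ clopen and $J$ an open interval. After partitioning $C_i$ into small clopen pieces and merging overlapping intervals over each piece, their union becomes a finite disjoint union of such sets. So it is a box. The union of the resulting $m$ disjoint boxes is the required box.
\end{proof}

For a closed set $Z\subseteq X$, let $H_Z$ be the group of ends of isotopies that fix $Z$ pointwise at all times.

\begin{thm}\label{thmrel}
If the closed set $Z$ meets every nondegenerate minimal set, then $H_Z$ is extremely amenable.
\end{thm}

\begin{proof}
Every nonempty compact saturated set contains a nondegenerate minimal set. So Lemma \ref{lemengulf} applies to $\Omega=\Lambda\setminus Z$. Fix $\epsilon>0$ and finitely many isotopies fixing $Z$. They preserve $\Omega$ and fix its complement pointwise. By Lemmas \ref{lemapprox} and \ref{lemboxgroup}, it suffices to find a box group in $H_Z$ that comes within $\epsilon$ of all their ends.

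Let $L$ be the set of points having a track of diameter at least $\epsilon$ under one of the given isotopies. The union of all tracks of points of $L$ is a compact subset of $\Omega$. By Lemma \ref{lemengulf} and rescaling, it lies in $C\times[-1,1]$ for some box $C\times\R\subseteq\Omega$. Let $R=C\times[-2,2]$, so that $G_R\leq H_Z$. Choose $\ell\in\Homeo_+[-2,2]$ with $\ell(s)\geq s$ and $\ell(-1)=1$, and define $\lambda\in G_R$ by $\lambda(c,s)=(c,\ell(s))$. By Lemma \ref{lemengulf} again, all tracks of points of $R$ lie in one box $B'$. In particular $R\subseteq B'$.

Let $h$ be one of the given isotopies. For $y\in R$, the points $\lambda^{-1}y$, $h_1y$ and $\lambda y$ lie in the plaque of $B'$ through $y$. Define
\[ky=\operatorname{median}(\lambda^{-1}y,\ h_1y,\ \lambda y),\]
the median being taken in this plaque. Put $ky=y$ for $y\notin R$.

We claim that $k\in G_R$. It is continuous on $R$. Fix a segment $\{c\}\times[-2,2]$, and orient the plaque of $B'$ containing it in the same direction. The maps $\lambda^{\pm1}$ are strictly increasing on the segment. So is $h_1$, because the $h_t$ form a path of embeddings of the segment into the plaque, starting at the inclusion. A median of three strictly increasing maps is strictly increasing. Since $\lambda$ fixes the endpoints of the segment, so does $k$. This proves the claim.

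If $y=(c,s)\in L$, then $y$ and $h_1y$ lie in $\{c\}\times[-1,1]$. Also $\ell^{-1}(s)\leq-1$ and $\ell(s)\geq1$. Hence $ky=h_1y$.

If $y\notin L$, then $ky$ lies on the track of $y$. This is clear off $R$. On $R$, the point $y$ is between $\lambda^{-1}y$ and $\lambda y$, so $ky$ is between $y$ and $h_1y$. The track has diameter less than $\epsilon$, so $d(ky,h_1y)<\epsilon$. Thus $\dsup(k,h_1)<\epsilon$.
\end{proof}

\section{Orientation and degree}\label{secdegree}

\subsection{The orientation cover}\label{subcover}

Let $\tL$ be the set of pairs consisting of a point of $\Lambda$ and an orientation of its leaf. Each box has two lifts to $\tL$, one for each direction of $\R$. In a continuous family of embeddings of an interval into the plaques of a box, the direction of the embedding is locally constant. It follows that the lifted boxes make $\tL\to\Lambda$ a two-sheeted covering, and that the natural action of $\Homeo(X)$ on $\tL$ is jointly continuous.

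The leaves of $\tL$ are canonically oriented, and $\Homeo(X)$ preserves these orientations. The deck transformation $\sigma$ reverses them and commutes with $\Homeo(X)$. In a lifted box $B=C\times\R$ we always let the real coordinate increase in the positive direction. Define $f_B:\tL\to\R/\Z$ by $f_B(c,s)=s \bmod 1$ on $C\times[0,1]$, and $f_B=0$ elsewhere. This map is continuous. Along leaves it is locally nondecreasing, and it is strictly increasing on $C\times(0,1)$.

Let $Y$ be a nondegenerate minimal set. Choose a minimal nonempty compact saturated subset $\tY$ of its preimage in $\tL$. Then $\tY$ is the closure of a leaf, so it is a continuum, and it maps onto $Y$. Either $\sigma\tY=\tY$, or $\sigma\tY\cap\tY=\emptyset$ and $\tY\to Y$ is a homeomorphism.

Cover $\tY$ by finitely many sets $C\times(0,1)$ in lifted boxes, and let $f:\tL\to\R/\Z$ be the sum of the corresponding maps $f_B$. Along the leaves of $\tY$ it is locally strictly increasing, so it can be used as a local coordinate on them. By compactness we obtain a continuous action $(\varphi_t)$ of $\R$ on $\tY$, whose orbits are the oriented leaves, with
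\begin{equation}\label{eqflow}
f(\varphi_tz)=f(z)+t .
\end{equation}

\begin{lem}\label{lemcohom}
If $X$ has a nondegenerate minimal set, then $\check H^1(X;\Z)\neq0$.
\end{lem}

\begin{proof}
The group $\check H^1(\,\cdot\,;\Z)$ classifies maps to $\R/\Z$ up to homotopy. By (T1), it suffices to show $\check H^1(Y;\Z)\neq0$. If $\tY\to Y$ is a homeomorphism, this holds because $f$ is essential on $\tY$: by \eqref{eqflow}, a real lift would be unbounded. Otherwise $\tY$ is a connected double cover of $Y$, so $\check H^1(Y;\Z/2)\neq0$. The map $\check H^1(Y;\Z)\to\check H^1(Y;\Z/2)$ is onto, because $\dim Y\leq1$ gives $\check H^2(Y;\Z)=0$.
\end{proof}

\subsection{Degree}\label{subdegree}

Let $K=\varprojlim([0,1],T_{d_n})$, with all $d_n\geq2$. The two lemmas of this subsection are essentially known; see Scheffer \cite{scheffer} and Kwapisz \cite{kwapisz}. We prove them in the form we need. Consider the solenoid
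\[\Sigma=\{(x_n)_{n\geq0}\in(\R/\Z)^{\omega} : x_{n-1}=d_nx_n\}.\]
The map $q(x)=(2\|x_n\|)_n$ sends $\Sigma$ onto $K$, and its fibers are the sets $\{x,-x\}$. This representation of $K$ goes back to Bellamy \cite{bellamy}.

The characters of $\Sigma$ are indexed by the group $D=\bigcup_n(d_1\cdots d_n)^{-1}\Z$, with $\chi_a(x)=mx_n$ for $a=m/(d_1\cdots d_n)$. Define an injective homomorphism $\iota:\R\to\Sigma$ by $\chi_a(\iota t)=at \bmod 1$. Its image is dense, and its cosets are the leaves of $\Sigma$, which we orient by $t$. A rational $r$ with $rD=D$ gives an automorphism $m_r$ of $\Sigma$, defined by $\chi_a\circ m_r=\chi_{ra}$.

The positive rationals $r$ with $rD=D$ form the free abelian group on $S$, which we identify with $F$. The group $\{x\in\Sigma: 2x=0\}$ is dual to $D/2D$. So it is trivial if $2\in S$ and has order two otherwise. We identify it with $E$.

\begin{lem}\label{lemnormal}
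Every $g\in\Homeo(\Sigma)$ has a unique expression
\[g(x)=g(0)+m_rx+\iota(u(x)),\]
where $rD=D$ and $u:\Sigma\to\R$ is continuous with $u(0)=0$. The degree $\deg g:=r$ is multiplicative and locally constant. On each leaf, $g$ preserves orientation if and only if $r>0$.
\end{lem}

\begin{proof}
By continuity of \v Cech cohomology, $\check H^1(\Sigma;\Z)=D$. So each continuous map $\Sigma\to\R/\Z$ vanishing at $0$ is uniquely of the form $\chi_{a'}+v \bmod 1$, with $v$ real, continuous and zero at $0$. Write
\[\chi_a\circ(g-g(0))=\chi_{a'}+v_a \bmod 1 .\]
By uniqueness, $a'$ and $v_a$ are additive in $a$. Since $D$ is a group of rationals, $a'=ra$ and $v_a=au$, where $u=v_1$. This gives the formula and its uniqueness.

Multiplication by $r$ is the automorphism of $\check H^1(\Sigma;\Z)$ induced by $g$. So $rD=D$, and $r$ is multiplicative and locally constant. Finally, along the leaf of $x$ the map $g$ is given by $t\mapsto rt+u(x+\iota t)$. This function is injective and $u$ is bounded, so it is increasing exactly when $r>0$.
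\end{proof}

\begin{lem}\label{lemlift}
Every $g\in\Homeo(K)$ has a unique lift $\tilde g\in\Homeo(\Sigma)$ of positive degree with $q\tilde g=gq$. It commutes with $x\mapsto-x$, and $g\mapsto\tilde g$ is a continuous homomorphism.
\end{lem}

\begin{proof}
We first show that $\Lambda=K\setminus q(E)$ for $X=K$. Off $E$ the map $q$ is a two-sheeted covering, and $\Sigma$ is covered by boxes. So $K\setminus q(E)\subseteq\Lambda$.

Suppose that $q(e)$ lies in a box for some $e\in E$. Choose $c_n\to0$ in the Cantor group $\ker\chi_1$ with $2c_n\neq0$. For $0<\delta<1/4$, the map $q$ is injective on $e+c_n+\iota[-\delta,\delta]$. For small $\delta$ and large $n$, the image is an arc inside the box. Both its endpoints converge to $q(e+\iota\delta)=q(e-\iota\delta)$, while its midpoint converges to the different point $q(e)$. This is impossible in a box.

Since $x\mapsto -x$ reverses the orientations of the leaves, $q$ identifies $\Sigma\setminus E$ with $\tL$. So $g$ has a unique orientation-preserving lift to $\Sigma\setminus E$, and this lift commutes with $x\mapsto-x$. Also $g$ preserves $q(E)$, and each point of $q(E)$ has just one preimage. So the lift extends uniquely to a bijection $\tilde g$ of $\Sigma$ with $q\tilde g=gq$.

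The resulting action of $\Homeo(K)$ on $\Sigma$ is jointly continuous off $E$ by Section \ref{subcover}. It is also jointly continuous at $e\in E$. Indeed, if $g_n\to g$ and $x_n\to e$, then every limit point of $\tilde g_nx_n$ lies in $q^{-1}(gqe)=\{\tilde ge\}$. By Lemma \ref{lemnormal}, preserving orientation is the same as having positive degree.
\end{proof}

\section{The main theorems}\label{secmain}

\subsection{The proof of Theorem \ref{thmA}}

\begin{proof}
If (3) holds, then Theorem \ref{thmrel} with $Z=\emptyset$ shows that $\Homeo_0(X)$ is extremely amenable. This gives (1), and (1) clearly implies (2).

Suppose that (2) holds and that $Y$ is a nondegenerate minimal set. Then $Y$ carries an invariant probability measure. Each rectangle has infinitely many pairwise disjoint images under $\Homeo_0(X)$, obtained by sliding it inside its box. So every rectangle has measure zero. But $Y$ is covered by finitely many rectangles, a contradiction. Hence (2) implies (3).

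If $\check H^1(X;\Z)=0$, then (3) holds by Lemma \ref{lemcohom}. Tree-like continua, and in particular chainable continua, have $\check H^1=0$.
\end{proof}

\subsection{The proof of Theorem \ref{thmB}}

\begin{proof}
For $g\in\Homeo(K)$, write $\tilde g(x)=b+m_rx+\iota(u(x))$ as in Lemma \ref{lemnormal}. Since $\tilde g$ commutes with $x\mapsto -x$, we have $b\in E$, and by uniqueness $u$ is odd. So $u$ vanishes on $E$. Since $|E|\leq2$, the automorphism $m_r$ fixes $E$ pointwise. Thus $\tilde g(e)=b+e$ for $e\in E$, and
\[\Theta:\Homeo(K)\to F\times E,\qquad \Theta(g)=(r,b),\]
is a continuous homomorphism to a discrete group. The maps $x\mapsto b+m_rx$, for $(r,b)\in F\times E$, commute with $x\mapsto -x$. They descend to $K$ and give a homomorphic section of $\Theta$. Hence $\Homeo(K)\simeq\ker\Theta\rtimes(F\times E)$ as topological groups.

If $g\in\ker\Theta$, then $\tilde g(x)=x+\iota(u(x))$. For $s\in[0,1]$, the map $x\mapsto x+\iota(su(x))$ acts on the leaf of $x$ by
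\[t\mapsto(1-s)t+s\bigl(t+u(x+\iota t)\bigr),\]
which is an increasing bijection of $\R$. So these maps are homeomorphisms of $\Sigma$. They commute with $x\mapsto -x$, and they descend to an isotopy of $K$ ending at $g$. Thus the clopen subgroup $\ker\Theta$ is path connected, and it equals $U(K)$. It is extremely amenable by Theorem \ref{thmA}, since $K$ is chainable.
\end{proof}

\subsection{Dynamical consequences}

The fixed points of a normal subgroup form a closed invariant set. So an extremely amenable normal subgroup acts trivially on every minimal flow. This gives the following.

\begin{cor}
If $X$ satisfies the conditions of Theorem \ref{thmA}, then
\[\M(\Homeo(X))\simeq\M(\Homeo(X)/U(X)).\]
For $K$ as in Theorem \ref{thmB}, $\M(\Homeo(K))\simeq\M(F\times E)$. This flow has two points if $S=\emptyset$, and is non-metrizable otherwise.
\end{cor}

\section{Universal minimal flows in the non-amenable case}\label{secumf}

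In this section $X$ is a one-dimensional continuum and $G=\Homeo_0(X)$.

\subsection{Circles and solenoids}

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
Here $X$ is a compact abelian group with a dense one-parameter subgroup. So all translations $\tr_x$ lie in $U(X)$, and $X$ is a minimal flow. By Theorem \ref{thmrel}, $H_{\{0\}}$ is extremely amenable. Let $Q$ be a minimal $U(X)$-flow, and let $p\in Q$ be fixed by $H_{\{0\}}$.

For any isotopy $h$ and any $x\in X$, the path $t\mapsto\tr_{h_tx}^{-1}\,h_t\,\tr_x$ is an isotopy fixing $0$. Hence $h_1\tr_x\,p=\tr_{h_1x}\,p$. So $x\mapsto\tr_x\,p$ is a continuous map $X\to Q$ that is equivariant for $G$, and therefore for $U(X)$.
\end{proof}

\subsection{The displacement cocycle}

From now on $X$ is neither a circle nor a solenoid. Let $Y$ be a nondegenerate minimal set, with $\tY$, $f$ and $\varphi$ as in Section \ref{subcover}.

For a continuous map $f':\tL\to\R/\Z$, an isotopy $h$ and a point $z\in\tL$, let $\Delta_{f'}(h,z)$ be the increment over $[0,1]$ of a real lift of $t\mapsto f'(h_tz)$. It is continuous in $z$. For $z\in\tY$, put $\tau_h(z)=\Delta_f(h,z)$. By \eqref{eqflow}, this is the signed time by which $h$ moves $z$ along its leaf. In particular,
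\[h_1z=\varphi_{\tau_h(z)}z .\]

\begin{lem}\label{lemrigid}
If $h^n$ are isotopies with $h^n_1\to\id$, then $\tau_{h^n}\to0$ uniformly on $\tY$.
\end{lem}

\begin{proof}
On any continuum $N\subseteq\tL$ we have $f'\circ h^n_1\to f'$ uniformly. Since $N$ is connected, it follows that
\begin{itemize}
\item[$(*)$] there are integers $p_n$ such that $\Delta_{f'}(h^n,\cdot)-p_n\to0$ uniformly on $N$.
\end{itemize}
Let $p_n$ be these integers for $N=\tY$ and $f'=f$. We must show that $p_n=0$ for large $n$.

\emph{Case 1: $\sigma\tY=\tY$.} The map $\sigma$ commutes with isotopies and reverses orientation. So $\tau_{h^n}(z)$ and $\tau_{h^n}(\sigma z)$ cannot both be positive or both be negative. Hence $p_n=0$ for large $n$.

\emph{Case 2: $Y\neq X$.} By boundary bumping \cite[Chapter V]{nadler}, $Y$ is properly contained in a continuum lying in the open set $\Lambda$. Let $N$ be the component of its preimage that contains $\tY$. Since $N$ maps onto that continuum, there is $z\in N\setminus\tY$. Choose a lifted box $B=C\times\R$ disjoint from $\tY$, with $z\in C\times(0,1)$. Then $\Delta_{f_B}(h^n,\cdot)$ vanishes on $\tY$, so $(*)$ gives $\Delta_{f_B}(h^n,z)\to0$.

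Lift the paths $t\mapsto h^n_tz$ to the universal cover of the leaf of $z$, with a common initial point. There $f_B$ lifts to a nondecreasing real function, which is strictly increasing near the initial point. So the terminal points converge to the initial point, and hence $\Delta_f(h^n,z)\to0$. Now $(*)$ for $N$ and $f$ gives $p_n=0$ for large $n$.

\emph{Case 3: $\tY\to Y=X$ is a homeomorphism.} By \eqref{eqflow}, $X$ is the suspension of the minimal homeomorphism $\varphi_1$ of $C=\tY\cap f^{-1}(0)$. The set $C$ is zero-dimensional by (T3). Since $h_1^n\to\id$ and $\tau_{h^n}-p_n\to0$, we have $\varphi_{p_n}\to\id$ uniformly.

If $p_n\neq0$ infinitely often, then every clopen subset of $C$ is invariant under a nonzero power of $\varphi_1$. So $C$ has a refining sequence of finite clopen partitions, with mesh tending to zero, each permuted by $\varphi_1$. By minimality the permutations are cyclic. Then $X$ is an inverse limit of circles under covering maps, that is, a circle or a solenoid. This was excluded.
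\end{proof}

For the product isotopy $(hk)_t=h_tk_t$, the homotopy $(s,t)\mapsto h_sk_tz$ shows that $\tau_{hk}(z)=\tau_h(k_1z)+\tau_k(z)$. If $h_1=\id$, then $\tau_h=0$, by Lemma \ref{lemrigid} applied to a constant sequence. So $\tau_h$ depends only on $g=h_1$, and we write it as $\tau_g$. We have
\begin{equation}\label{eqcocycle}
\tau_{gg'}(z)=\tau_g(g'z)+\tau_{g'}(z).
\end{equation}
By this identity and Lemma \ref{lemrigid}, $\tau:G\times\tY\to\R$ is continuous.

\begin{lem}\label{lempush}
Let $y\in\tY$, and let $O$ be an open neighborhood of $Y$ in $X$. There is a uniformly continuous map $s\mapsto k_s$ from $\R$ to $(G,\dsup)$ such that $k_0=\id$, each $k_s$ is supported in $O$, and $k_sy=\varphi_sy$.
\end{lem}

\begin{proof}
By compactness, there are $\delta>0$ and finitely many lifts $C\times\R$ of boxes contained in $O$, such that every segment $\varphi_{[0,\delta]}z$ in $\tY$ lies in $C\times[-1,1]$ for one of them. For each of these boxes, fix a one-parameter subgroup $(\rho_r)$ of the box group of $C\times[-2,2]$ such that $\rho_r(c,s)=(c,s+r)$ whenever $s,s+r\in[-1,1]$.

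For each $j\in\Z$, choose such a box for the segment $\varphi_{[j\delta,(j+1)\delta]}y$. For $s\in[j\delta,(j+1)\delta]$, let $r(s)$ be the real coordinate of $\varphi_sy$ minus that of $\varphi_{j\delta}y$, and require $k_s=\rho_{r(s)}k_{j\delta}$. Together with $k_0=\id$, this determines all $k_s$, and $k_sy=\varphi_sy$. For $s,s'$ in the same interval, $k_{s'}k_s^{-1}=\rho_{r(s')-r(s)}$. Only finitely many compact rectangles are involved, so uniform continuity follows.
\end{proof}

\subsection{The proof of Theorem \ref{thmC}}

\begin{proof}[Proof of parts (2) and (3)]
If there is no nondegenerate minimal set, both parts follow from Theorem \ref{thmA}. So let $(Y_i)_{i<\kappa}$ be a nonempty null family of distinct nondegenerate minimal sets. For the moment it need not contain all of them.

The $Y_i$ are pairwise disjoint. A limit of points from infinitely many different $Y_i$ is fixed by $G$, since their diameters tend to zero. So each $Y_i$ is at positive distance from the union of the others. We can therefore choose a null family of pairwise disjoint open sets $O_i\supseteq Y_i$.

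Let $V=\R^\kappa$, with the product topology. It acts on $\Pi=\prod_i\tY_i$ by the product $\varphi$ of the flows on the factors. The group $G$ acts on $\Pi$ coordinatewise. The displacements on the factors give a continuous map $\tau:G\times\Pi\to V$, satisfying \eqref{eqcocycle} and $gz=\varphi_{\tau_g(z)}z$.

Fix $y=(y_i)\in\Pi$, and let $k^i$ be given by Lemma \ref{lempush} for $y_i$ and $O_i$. For $s\in V$, let $k_s$ equal $k^i_{s_i}$ on $O_i$ and the identity elsewhere. Since the $O_i$ form a null family, $k_s$ is a homeomorphism and $s\mapsto k_s$ is uniformly continuous. The isotopy $t\mapsto k_{ts}$ shows that
\begin{equation}\label{eqpush}
k_s\in G,\qquad k_sy=\varphi_sy,\qquad \tau_{k_s}(y)=s .
\end{equation}
As $y$ was arbitrary, $g\mapsto\tau_g(z)$ maps $G$ onto $V$ for every $z\in\Pi$.

Let $\mathcal S(V)$ be the Samuel compactification of $V$. This is a $V$-flow containing $V$ densely, to which every uniformly continuous map from $V$ to a compact space extends. Its minimal subflows are copies of $\M(V)$ \cite{pestovbook}. We write the action additively. Extend $s\mapsto\varphi_sy$ to a $V$-equivariant map $\pi:\mathcal S(V)\to\Pi$, and put
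\[g\cdot p=\tau_g(\pi p)+p\qquad(g\in G,\ p\in\mathcal S(V)).\]
Then $\pi(g\cdot p)=g\pi(p)$, so by \eqref{eqcocycle} this is a continuous action of $G$. Its orbits are the $V$-orbits. Hence a minimal $V$-subflow $\M(V)\subseteq\mathcal S(V)$ is also a minimal $G$-flow.

Taking a family with one member, we see that $\M(G)$ maps onto $\M(\R)$. So $\M(G)$ is non-metrizable. This proves (2).

For (3), take the family of all nondegenerate minimal sets. Let $Z$ be the closure of the set of images in $X$ of the points $y_i$. By Theorem \ref{thmrel}, $H_Z$ is extremely amenable. Let $Q$ be any minimal $G$-flow, and let $p_0\in Q$ be fixed by $H_Z$. The orbit map $g\mapsto gp_0$ is uniformly continuous for the right-invariant metric $\dsup$. So $s\mapsto k_sp_0$ extends to a continuous map $\theta:\mathcal S(V)\to Q$.

We claim that $\theta$ is $G$-equivariant. Let $h$ be an isotopy with end $g$, let $s\in V$, and put $s(t)=s+\tau_{h_t}(\varphi_sy)$. This is a path in $V$ from $s$ to $g\cdot s$. By \eqref{eqpush},
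\[h_tk_sy=h_t\varphi_sy=\varphi_{s(t)}y=k_{s(t)}y .\]
So $t\mapsto k_{s(t)}^{-1}h_tk_s$ is an isotopy fixing every $y_i$, and hence fixing $Z$. Its end fixes $p_0$, which says that $g\,\theta(s)=\theta(g\cdot s)$. The claim follows because $V$ is dense in $\mathcal S(V)$.

Thus the minimal $G$-flow $\M(V)$ maps equivariantly onto every minimal $G$-flow $Q$. It is therefore the universal minimal flow of $G$, and so of $U(X)$.
\end{proof}

\section{Remarks on dimension}\label{secdim}

The bound on the dimension in Theorem \ref{thmA} cannot be raised.

\begin{prop}
Let $X$ be the wedge of two $2$-spheres. Then $\check H^1(X;\Z)=0$ and the only minimal set is a point, but $U(X)$ is not extremely amenable.
\end{prop}

\begin{proof}
The cohomology is standard. The wedge point is the only cut point, so it is fixed, and it lies in the closure of every orbit. So it is the only minimal set.

For the last statement we use an argument of Uspenskij \cite{usp}. The maximal chains of nonempty closed subsets of $X$ form a $U(X)$-flow. Suppose that some chain is fixed. Put $x\preceq y$ if every member of the chain that contains $y$ also contains $x$. This is an invariant total preorder.

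Let $O$ be one of the spheres with the wedge point removed. The group $U(X)$ is transitive on ordered pairs of distinct points of $O$, so all points of $O$ are equivalent. Thus each member of the chain either contains $O$ or misses it. Let $A$ be the closure of the union of the members that miss $O$, and let $x\in O$. Then $A\cup\{x\}$ is comparable with every member of the chain but is not a member. This contradicts maximality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aho} J. M. Aarts, C. L. Hagopian, and L. G. Oversteegen, The orientability of matchbox manifolds. \emph{Pacific J. Math.} {\bf 150} (1991), no. 1, 1--12.

\bibitem{bellamy} D. P. Bellamy, A tree-like continuum without the fixed-point property. \emph{Houston J. Math.} {\bf 6} (1980), 1--13.

\bibitem{bk} J. Boro\'nski and A. Kwiatkowska, Universal minimal flows of the homeomorphism groups of pseudo-solenoids are non-metrizable. arXiv:2607.02138.

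\bibitem{debski} W. D\k{e}bski, On topological types of the simplest indecomposable continua. \emph{Colloq. Math.} {\bf 49} (1985), no. 2, 203--211.

\bibitem{efs} C. Eberhart, J. B. Fugate, and S. Schumann, Open maps between Knaster continua. \emph{Fund. Math.} {\bf 162} (1999), no. 2, 119--148.

\bibitem{hurewicz} W. Hurewicz, Sur la dimension des produits cart\'esiens. \emph{Ann. of Math.} {\bf 36} (1935), 194--197.

\bibitem{hw} W. Hurewicz and H. Wallman, \emph{Dimension Theory}. Princeton University Press (1941).

\bibitem{iyer} S. Iyer, The homeomorphism group of the universal Knaster continuum. \emph{Israel J. Math.} {\bf 271} (2026), no. 2, 501--536. arXiv:2208.02461.

\bibitem{iyerdirect} S. Iyer, Direct limits of large orbits and the Knaster continuum homeomorphism group. arXiv:2308.13023.

\bibitem{iyerumf} S. Iyer, Universal minimal flows of homeomorphism groups of continua. arXiv:2606.20407.

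\bibitem{kpt} A. S. Kechris, V. G. Pestov, and S. Todorcevic, Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups. \emph{Geom. Funct. Anal.} {\bf 15} (2005), no. 1, 106--189.

\bibitem{kwapisz} J. Kwapisz, Homotopy and dynamics for homeomorphisms of solenoids and Knaster continua. \emph{Fund. Math.} {\bf 168} (2001), 251--278.

\bibitem{nachbin} L. Nachbin, \emph{Topology and Order}. Van Nostrand (1965).

\bibitem{nadler} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}. Marcel Dekker (1992).

\bibitem{pestov} V. Pestov, On free actions, minimal flows, and a problem by Ellis. \emph{Trans. Amer. Math. Soc.} {\bf 350} (1998), no. 10, 4149--4165.

\bibitem{pestovbook} V. Pestov, \emph{Dynamics of Infinite-dimensional Groups: The Ramsey--Dvoretzky--Milman Phenomenon}. University Lecture Series {\bf 40}, American Mathematical Society (2006).

\bibitem{scheffer} W. Scheffer, Maps between topological groups that are homotopic to homomorphisms. \emph{Proc. Amer. Math. Soc.} {\bf 33} (1972), 562--567.

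\bibitem{usp} V. Uspenskij, On universal minimal compact $G$-spaces. \emph{Topology Proc.} {\bf 25} (2000), 301--308.

\bibitem{whitney} H. Whitney, Regular families of curves. \emph{Ann. of Math.} {\bf 34} (1933), 244--270.

\bibitem{wickman} L. Wickman, Projective Fra\"iss\'e theory and Knaster continua. Ph.D. thesis, University of Florida (2022).

\end{thebibliography}

\end{document}
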